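\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{quest}[subsection]{Question}

\newcommand{\K}{\Bbbk}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\per}{\mathsf{per}\,}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Dsg}{\mathcal{D}_{sg}}
\newcommand{\Co}{\mathsf{B}}
\newcommand{\A}{\mathcal{A}}
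\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\f}{\varphi}

\title[Hochschild cohomology of Jacobian algebras]{Happel's question and Han's conjecture for Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be a finite dimensional Jacobian algebra of a quiver with potential. We prove that, over any field of positive characteristic, either $J$ is hereditary or its Hochschild cohomology and homology are nonzero in infinitely many degrees. This answers Happel's question and proves Han's conjecture for these algebras. In characteristic zero, we obtain the same conclusion when $J$ is graded or symmetric. Over every field, $\HH^{n+4}(J)$ is dual to $\HH_n(J)$ for $n\geqslant1$, and $J$ is hereditary if and only if $\HH^7(J)=0$.
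\end{abstract}

\maketitle

\section*{Introduction}

The study of the Hochschild cohomology of cluster-tilted algebras began in degree one. Such an algebra $B$ is the relation-extension $C\ltimes E$ of a tilted algebra $C$, see \cite{ABS}. Following \cite{AR,ARS}, Assem, Bustamante, Igusa and Schiffler proved in \cite{ABIS} that $\HH^1(B)$ is an extension of $\HH^1(C)$ by $\HH^1(B,E)$, and that the latter group is nonzero whenever $E$ is. Other relation-extensions were treated in \cite{AGST}. For representation-finite $B$, all the groups $\HH^n(B)$ were computed by Ladkani \cite{La}, and infinitely many of them are nonzero unless $B$ is hereditary. Thus Hochschild cohomology detects whether $B$ has finite global dimension.

Cluster-tilted algebras form a small part of the class of finite dimensional Jacobian algebras of Derksen, Weyman and Zelevinsky \cite{DWZ}. An algebra of this larger class is either hereditary or of infinite global dimension \cite{KR}. It need not be a relation-extension, it need not have a positive grading, and its first Hochschild cohomology group may vanish although its quiver has oriented cycles (see section~\ref{sec:example}). One is therefore led to the higher groups, and to two classical problems.

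Happel asked in \cite{Hap} whether a finite dimensional algebra $A$ with $\HH^n(A)=0$ for all large $n$ has finite global dimension. The answer is negative in general \cite{BGMS}. Han conjectured in \cite{Han} that the corresponding statement holds for Hochschild homology. His conjecture was proved for commutative algebras \cite{AV}, for monomial algebras \cite{Han}, and for algebras with a $2$-truncated cycle \cite{BHM}. In characteristic zero, it was proved for Koszul and for graded local algebras \cite{BM}, using a formula of Igusa \cite{Ig} for a graded Euler characteristic. That method was recently applied to higher preprojective algebras in \cite{AS}. We refer to \cite{Cr} for a survey, and to \cite{LS} for the failure of the analogous statement for dg algebras. In the noncommutative case, the results just listed rely on a grading or on monomial relations, and a general Jacobian algebra has neither.

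Our main result settles both problems for Jacobian algebras in positive characteristic, with no assumption on the quiver, the potential or the prime.

\begin{ThmA}
Let $\K$ be a field of positive characteristic and $J$ be a finite dimensional Jacobian $\K$-algebra. The following conditions are equivalent:
\begin{enumerate}[$a)$]
\item $J$ is hereditary;
\item $\HH^n(J)=0$ for all sufficiently large $n$;
\item $\HH_n(J)=0$ for all sufficiently large $n$.
\end{enumerate}
\end{ThmA}

In arbitrary characteristic we prove the following, where $D=\Hom_\K(-,\K)$.

\begin{ThmB}
Let $J$ be a finite dimensional Jacobian algebra over any field.
\begin{enumerate}[$a)$]
\item $\HH^{n+4}(J)\simeq D\HH_n(J)$ for every $n\geqslant1$.
\item $J$ is hereditary if and only if $\HH_3(J)=0$, if and only if $\HH^7(J)=0$.
\item The three conditions of Theorem A are equivalent if $J$ is symmetric, or if the potential is homogeneous for some choice of positive degrees of the arrows.
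\end{enumerate}
\end{ThmB}

Part $c)$ covers all cluster-tilted algebras. We do not know whether Theorem A holds for all Jacobian algebras in characteristic zero.

The proof of Theorem A rests on one class $c\in\HH_3(J)$, defined by the potential. It is nonzero unless $J$ is hereditary, and it lies in the image of Connes' operator. We show that, if the Hochschild homology of $J$ is finite dimensional, then Connes' operator vanishes. A vanishing of this kind is the content of Kaledin's degeneration theorem \cite{Ka}, and we use the dimension count of Mathew's proof \cite{Ma}, which is based on topological Hochschild homology. That theorem concerns smooth and proper algebras, and in characteristic $p$ it needs hypotheses on liftings and on the size of $p$. None of this is assumed here, and $J$ is not smooth. The new point is that $c$ generates the Hochschild homology of the singularity category of $J$, and that this forces every Hochschild class to lift to topological Hochschild homology.

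Theorem B is more elementary. Part $a)$ reflects the stable Calabi--Yau property found by Keller and Reiten \cite{KR}, of which a bimodule version is given in \cite{AO}. For self-injective algebras, dualities of this type are due to Eu and Schedler \cite{ES}.

Section~\ref{sec:prelim} collects the results we quote. The duality is proved in section~\ref{sec:duality}, and the class $c$ is studied in section~\ref{sec:class}. Section~\ref{sec:lifting} contains the lifting argument, and the proofs of both theorems are completed in section~\ref{sec:main}. The example of section~\ref{sec:example} shows that the degree $7$ cannot be lowered.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gorenstein algebras}\label{ss:gor}
Let $\K$ be a field and $A$ be a finite dimensional $\K$-algebra. Modules are finitely generated right modules, unless otherwise stated, and bimodules are identified with modules over the enveloping algebra $A^e$. We denote by $\Db(A)$ the bounded derived category, by $\per A$ the subcategory of perfect complexes, and by $\Dsg(A)=\Db(A)/\per A$ the \emph{singularity category}.

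The algebra $A$ is \emph{Gorenstein of dimension at most $d$} if it has injective dimension at most $d$ on both sides. In this case, a module of finite projective dimension has projective dimension at most $d$, and $A^e$ is also Gorenstein. Moreover $\Dsg(A)$ is equivalent to the stable category of Cohen--Macaulay modules \cite{Bu}. In particular, each of its objects is isomorphic to a module.

\subsection{Jacobian algebras}\label{ss:jac}
Let $Q$ be a finite quiver, possibly with loops and $2$-cycles. Paths are composed from left to right. We write $S=\K Q_0$, denote by $e_i$ the stationary path at $i$, and let $\m$ be the ideal generated by the arrows. A \emph{potential} $W$ is a possibly infinite linear combination of oriented cycles of length at least three. The \emph{Jacobian algebra} $J$ is the quotient of the completed path algebra by the closed ideal $\widehat I$ generated by the cyclic derivatives $\partial_aW$, $a\in Q_1$, see \cite{DWZ}. Throughout the paper, $J$ is assumed to be finite dimensional. It is hereditary if and only if $Q$ is acyclic. The opposite algebra $J^{op}$ is again Jacobian.

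Choose $N$ with $\m^N\subseteq\widehat I$. Deleting the terms of $W$ of length greater than $N+1$ changes each $\partial_aW$ by an element of $\m\widehat I$, and so does not change $\widehat I$. We may thus assume that $W$ is a finite sum. Then $J=\K Q/I$, where $I=(\partial_aW\mid a\in Q_1)+\m^M$ for every $M\geqslant N$. It follows that an extension of scalars of $J$ is Jacobian. Taking $M=2N$, we also see that the $\partial_aW$ generate the bimodule $I/I^2$.

The (non-completed) \emph{Ginzburg dg algebra} $\Gamma$, see \cite{Gi}, is the tensor algebra over $S$ of the graded bimodule $V$ having as basis the arrows $a$ in degree $0$, reversed arrows $a^*$ in degree $-1$, and a loop $t_i$ of degree $-2$ at each vertex $i$. Setting $t=\sum_it_i$, its differential is given by
$$\delta a=0,\qquad \delta a^*=\partial_aW,\qquad \delta t=\sum_{a\in Q_1}(aa^*-a^*a).$$
There is a morphism of dg algebras $\Gamma\to J$ which sends the $a^*$ and the $t_i$ to zero.

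\subsection{Hochschild and cyclic homology}
For a bimodule, or a complex of bimodules, $M$ we set $\HH^n(A,M)=\Ext^n_{A^e}(A,M)$ and $\HH_n(A,M)=\Tor_n^{A^e}(A,M)$. We omit $M$ when $M=A$. A morphism $f$ in $\Db(A^e)$ induces maps $f_*$ on these groups. For modules $X,Y$, either both right or both left, we have
\begin{equation}\label{eq:standard}
D\HH_n(A,M)\simeq\HH^n(A,DM),\qquad \HH^n(A,\Hom_\K(X,Y))\simeq\Ext^n_A(X,Y).
\end{equation}
We denote by $\HC_*$ and $\HP_*$ the cyclic and the periodic cyclic homology, see \cite{Lo}. Connes' exact sequence reads
$$\cdots\longrightarrow\HC_{n-1}(A)\stackrel{\Co}{\longrightarrow}\HH_n(A)\longrightarrow\HC_n(A)\longrightarrow\HC_{n-2}(A)\stackrel{\Co}{\longrightarrow}\HH_{n-1}(A)\longrightarrow\cdots$$

\begin{lem}\label{lem:count}
Assume that $\bigoplus_n\HH_n(A)$ has finite dimension $d$. If $\dim\HP_0(A)+\dim\HP_1(A)\geqslant d$, then all the maps $\Co$ are zero.
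\end{lem}

\begin{proof}
Let $r_n$ be the rank of $\Co\colon\HC_n(A)\to\HH_{n+1}(A)$. Connes' sequence gives
$$\dim\HC_n(A)-\dim\HC_{n-2}(A)=\dim\HH_n(A)-r_{n-1}-r_{n-2}.$$
For large $n$, the map $\HC_n(A)\to\HC_{n-2}(A)$ is bijective, so that $\HC_n(A)\simeq\HP_n(A)$. Summing over $n$, we get $\dim\HP_0(A)+\dim\HP_1(A)=d-2\sum_nr_n$.
\end{proof}

\subsection{Topological Hochschild homology}\label{ss:thh}
Assume here that $\K$ is perfect of characteristic $p>0$. Derived categories are considered with their dg enhancements, and functors between them are $\K$-linear and exact at the enhanced level. For a small dg category $\A$ and an endofunctor $F$, let $\HH(\A,F)$ be the Hochschild complex over $\K$ with coefficients in the bimodule $\A(-,F-)$. Let $\THH(\A,F)$ be the topological Hochschild homology spectrum, with homotopy groups $\THH_n(\A,F)$. Both are Morita invariant and exact in $F$, and there is a natural map
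$$\rho\colon\THH(\A,F)\longrightarrow\HH(\A,F).$$
We omit $F$ when it is the identity, and write $\THH(A)$ for $\THH(\per A)$. If $F=-\otimes^{\mathbf L}_AM$ is an endofunctor of $\per A$, then $\HH_n(\per A,F)=\HH_n(A,M)$.

We use only the following facts. An account close to our needs is \cite[\S3]{Ma}.

\begin{enumerate}[(T1)]
\item (B\"okstedt's theorem, see \cite[\S6]{BMS}.) We have $\THH_*(\K)=\K[\sigma]$, with $\sigma$ of degree $2$. The spectrum $\THH(\A)$ is a $\THH(\K)$-module, and $\rho$ identifies $\HH(\A)$ with the cofibre of $\sigma\colon\THH(\A)[2]\to\THH(\A)$. For an algebra $A$, we have $\THH_n(A)=0$ for $n<0$.

\item (Localisation and additivity \cite{BlM,HSS}.) If $F$ preserves a thick subcategory $\mathcal P$ of $\A$, there is an exact sequence
$$\cdots\to\THH_n(\mathcal P,F)\to\THH_n(\A,F)\to\THH_n(\A/\mathcal P,F)\stackrel{\partial}{\to}\THH_{n-1}(\mathcal P,F)\to\cdots$$
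It is natural in $F$, and $\rho$ maps it to the corresponding sequence for $\HH$. If $G'\to G\to G''$ is an exact triangle of functors $\A\to\A'$, then the map $\THH_*(\A)\to\THH_*(\A')$ induced by $G$ is the sum of those induced by $G'$ and $G''$.

\item (Circle action \cite{NS,Hoy}.) The circle $S^1$ acts on $\THH(A)$ and on $\HH(A)$, and $\rho$ is equivariant. For a spectrum $X$ with $S^1$-action, there is a natural transfer map $\pi_n(X_{hS^1})\to\pi_{n+1}(X)$. For $X=\HH(A)$, it is the map $\Co\colon\HC_n(A)\to\HH_{n+1}(A)$, up to sign.

\item (Frobenius \cite{NS,AMN}.) There is a natural map $\f\colon\THH(\A)\to\THH(\A)^{tC_p}$ to the Tate construction of the cyclic group of order $p$. For $\A=\K$, it induces a ring morphism from $\K[\sigma]$ to $\pi_*\THH(\K)^{tC_p}=\K[u^{\pm1}]$, with $u$ of degree $2$. A functor $\A\otimes_\K\A'\to\per\K$ induces pairings $\langle-,-\rangle$ on $\HH_*$, on $\THH_*$ and on $\pi_*\THH^{tC_p}$. They take values in, and are bilinear over, the rings $\K$, $\K[\sigma]$ and $\K[u^{\pm1}]$, respectively. They satisfy $\langle\rho x,\rho y\rangle=\rho\langle x,y\rangle$ and $\langle\f x,\f y\rangle=\f\langle x,y\rangle$.

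\item (\cite{AMN,BMS}, see \cite[\S3]{Ma}.) There is an isomorphism of graded $\K[u^{\pm1}]$-modules $\pi_*\THH(A)^{tC_p}\simeq\HP_*(A)$.
\end{enumerate}

\section{A duality between homology and cohomology}\label{sec:duality}

In this section and the next one, the field $\K$ is arbitrary, and unadorned tensor products are taken over $S$. The $\Gamma$-bimodule $\Gamma$ is resolved by the cone of the map $\Gamma\otimes V\otimes\Gamma\to\Gamma\otimes\Gamma$ which sends $1\otimes v\otimes1$ to $v\otimes1-1\otimes v$. Tensoring this cone with $J$ on both sides, we obtain Ginzburg's complex of projective $J$-bimodules
$$P\colon\quad J\otimes St\otimes J\longrightarrow J\otimes\K Q_1^*\otimes J\longrightarrow J\otimes\K Q_1\otimes J\longrightarrow J\otimes J,$$
concentrated in degrees $-3,\dots,0$. Up to signs, its differentials are given on generators by
$$t\mapsto\sum_a(a\otimes a^*\otimes1-1\otimes a^*\otimes a),\qquad a^*\mapsto\sum_{\partial_aW=xby}x\otimes b\otimes y,\qquad a\mapsto a\otimes1-1\otimes a.$$
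The middle sum runs over all factorisations $xby$, with $b$ an arrow, of the paths occurring in $\partial_aW$, taken with their coefficients. Multiplication defines a morphism $\varepsilon\colon P\to J$. For a complex of bimodules $M$, we write $\Ho^i(P,M)$ for the cohomology of $\Hom_{J^e}(P,M)$, and $\Ho_i(P,M)$ for the homology of $M\otimes_{J^e}P$. The first statement below is the self-duality of $P$ observed in \cite{Gi}.

\begin{lem}\label{lem:P}
\begin{enumerate}[$a)$]
\item There are isomorphisms $\Ho^i(P,M)\simeq\Ho_{3-i}(P,M)$, natural for $M$ in $\Db(J^e)$. For $M=J$ and $i=0$, the class of $\varepsilon$ corresponds to that of $\sum_ie_i\otimes t_i$.
\item Let $M$ be a bimodule. The map $\HH^i(J,M)\to\Ho^i(P,M)$ is bijective for $i\leqslant1$ and injective for $i=2$. The map $\Ho_i(P,M)\to\HH_i(J,M)$ is bijective for $i\leqslant1$ and surjective for $i=2$.
\end{enumerate}
\end{lem}

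\begin{proof}
$a)$ For a bimodule $M$, both $\Hom_{J^e}(P,M)$ and $M\otimes_{J^e}P$ have the form
$$\bigoplus_ie_iMe_i\longrightarrow\bigoplus_ae_{s(a)}Me_{t(a)}\longrightarrow\bigoplus_ae_{t(a)}Me_{s(a)}\longrightarrow\bigoplus_ie_iMe_i,$$
where $s(a)$ and $t(a)$ are the source and target of $a$. In both complexes, up to sign, the first map is $m\mapsto(am-ma)_a$ and the last one is $(g_a)_a\mapsto\sum_a(ag_a-g_aa)$. The middle map sends $(f_b)_b$ to the family whose component at $a$ is, respectively,
$$\sum_{\partial_aW=xby}xf_by\qquad\text{and}\qquad\sum_b\ \sum_{\partial_bW=yax}xf_by.$$
These sums agree, because the cycles $axby$ and $byax$ differ by a rotation. Taking $M=J^e$, we get $\Hom_{J^e}(P,J^e)\simeq P[-3]$. Because $P$ is perfect, the statement follows for complexes.

$b)$ The standard sequence $I/I^2\to J\otimes\K Q_1\otimes J\to J\otimes J\to J\to0$ is exact, and the $\partial_aW$ generate $I/I^2$. Hence $\Ho^0(P)=J$ and $\Ho^{-1}(P)=0$. The cone of $\varepsilon$ thus has cohomology only in degrees at most $-3$, which gives the result.
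\end{proof}

We recover in this way the theorem of Keller and Reiten \cite{KR}.

\begin{cor}\label{cor:gor}
The algebra $J$ is Gorenstein of dimension at most one. In particular, it has finite global dimension if and only if it is hereditary.
\end{cor}

\begin{proof}
Let $X,Y$ be modules and $M=\Hom_\K(X,Y)$. By Lemma~\ref{lem:P} and \eqref{eq:standard}, the space $\Ext^2_J(X,Y)$ embeds in $\Ho^2(P,M)\simeq\HH_1(J,M)\simeq D\Ext^1_J(Y,X)$. It therefore vanishes if $X$ is injective or $Y$ is projective.
\end{proof}

\begin{prop}\label{prop:duality}
For every $n\geqslant1$, we have $\HH^{n+4}(J)\simeq D\HH_n(J)$. Moreover $\dim\HH^4(J)=\dim\HH_0(J)-r$, where $r$ is the rank over $\K$ of the Cartan matrix of $J$.
\end{prop}

\begin{proof}
Let $M=\Hom_\K(J_J,J_J)\simeq DJ\otimes_\K J$. Then $P\otimes_JDJ\simeq M\otimes_{J^e}P$, the bimodule structure of the right-hand side coming from the left actions of $J$ on the two copies of $J_J$. By Lemma~\ref{lem:P}, the cohomology of this complex in degrees $0,-1,-2,-3$ is
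$$J\otimes_JDJ=DJ,\qquad\Tor_1^J(J,DJ)=0,\qquad\Ext^1_J(J,J)=0,\qquad\Hom_J(J,J)=J.$$
By naturality, these are identifications of bimodules. We get a triangle in $\Db(J^e)$
$$J[3]\longrightarrow P\otimes_JDJ\longrightarrow DJ\longrightarrow J[4],$$
and hence exact sequences
$$\HH^n(J,P\otimes_JDJ)\longrightarrow D\HH_n(J)\longrightarrow\HH^{n+4}(J)\longrightarrow\HH^{n+1}(J,P\otimes_JDJ).$$
The terms of $P\otimes_JDJ$ are direct sums of bimodules $\Hom_\K(Je_j,Je_i)$. By \eqref{eq:standard}, the functors $\HH^n(J,-)$ vanish on them for $n>0$. As these terms lie in degrees at most zero, we have $\HH^n(J,P\otimes_JDJ)=0$ for $n>0$. This proves the first statement.

It also shows that $\HH^4(J)$ is the cokernel of the map
$$\HH^0(J,P^0\otimes_JDJ)=\bigoplus_i\End_J(Je_i)\longrightarrow D\HH_0(J),$$
which sends $g\in\End_J(Je_i)$ to the form $x\mapsto\mathsf{tr}(z\mapsto xg(z))$. This trace is zero if $g$ or $x$ lies in the radical. It equals $\dim e_jJe_i$ if $g$ is the identity and $x=e_j$. So the map has rank $r$.
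\end{proof}

\begin{rem}
The deformation space of the potential, in the sense of \cite{DWZ}, is $\HH_0(J)/S$. Therefore $\HH^4(J)=0$ if and only if $W$ is rigid and the Cartan matrix is invertible over $\K$.
\end{rem}

\section{The fundamental class}\label{sec:class}

We define the \emph{fundamental class} $c\in\HH_3(J)$ to be the image of the cycle $\sum_ie_i\otimes t_i$ under the map $\Ho_3(P,J)\to\HH_3(J)$ induced by $\varepsilon$. We need two properties of this class. The first says that it generates all second homology groups.

\begin{lem}\label{lem:cap}
Let $L$ be a bimodule. Every element of $\HH_2(J,L)=\HH_3(J,L[1])$ is of the form $f_*(c)$, for some morphism $f\colon J\to L[1]$ in $\Db(J^e)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:P}, the composition
$$\HH^1(J,L)\stackrel{\sim}{\longrightarrow}\Ho^1(P,L)\stackrel{\sim}{\longrightarrow}\Ho_2(P,L)\longrightarrow\HH_2(J,L)$$
is surjective. The first map sends $f$ to $f_*(\varepsilon)$. The other two are natural in the coefficients and, with coefficients in $J$, they send $\varepsilon$ to $c$. Hence the composition sends $f$ to $f_*(c)$, up to sign.
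\end{proof}

\begin{cor}\label{cor:c}
The following conditions are equivalent: $J$ is hereditary; $c=0$; $\HH_3(J)=0$; $\HH^7(J)=0$.
\end{cor}

\begin{proof}
If $J$ is hereditary, it is a path algebra, and $\HH_3(J)=0$, so that $c=0$. If $c=0$, then $\Tor_2^{J^e}(J,L)=0$ for every bimodule $L$, by Lemma~\ref{lem:cap}. Thus $J$ has projective dimension at most one over $J^e$, and is hereditary. The last two conditions are equivalent by Proposition~\ref{prop:duality}.
\end{proof}

The second property is the exactness of the Calabi--Yau structure of $\Gamma$, see \cite{VdB}. We give the computation, in order to make clear that it holds in every characteristic.

\begin{lem}\label{lem:exact}
The class $c$ lies in the image of $\Co\colon\HC_2(J)\to\HH_3(J)$.
\end{lem}

\begin{proof}
Let $(C_*,b,\Co,\delta)$ be the normalised Hochschild complex of $\Gamma$ relative to the separable subalgebra $S$. As a graded algebra, $\Gamma$ is a tensor algebra, so the $b$-homology of $C_*$ vanishes at $C_q$ for $q\geqslant2$. The subspace $bC_2\oplus C_2\oplus C_3\oplus\cdots$ is thus $b$-acyclic, and it is stable under $b$, $\Co$ and $\delta$. It is acyclic for the total differential, because $\Gamma$ lies in degrees at most zero. Hence the Hochschild and cyclic homology of $\Gamma$ are computed by the quotient
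$$X=\Gamma/[S,\Gamma]\ \oplus\ \Omega^1/[\Gamma,\Omega^1],$$
where $\Omega^1=\Gamma\otimes V\otimes\Gamma$ is the bimodule of differentials. In $X$, we have $b(x\,dy)=\pm[x,y]$ and $\Co(x)=dx$, while $\Co$ vanishes on the second summand.

Let $\omega=\sum_aa^*\,da$. The following equalities hold in $X$:
$$b\omega=\pm\sum_a(aa^*-a^*a)=\pm\delta t,\qquad\delta\omega=\pm\sum_a\partial_aW\,da=\pm\Co(W).$$
For suitable signs, the pair $(t\pm\omega,\pm W)$ is therefore a cycle in the term $X_2\oplus X_0$ of the cyclic complex, where the subscripts are total homological degrees. Connes' map sends its class to that of $\Co(t\pm\omega)=dt$ in $\HH_3(\Gamma)$.

Now $X$ is obtained by applying $\Gamma\otimes_{\Gamma^e}-$ to the resolution of $\Gamma$ used to define $P$. So the map $\HH_3(\Gamma)\to\HH_3(J)$ factors through $\Ho_3(P,J)$, where the image of $dt$ is $\pm\sum_ie_i\otimes t_i$. The statement follows from the naturality of $\Co$.
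\end{proof}

\section{The surjectivity of $\rho$}\label{sec:lifting}

In this section, $\K$ is perfect of characteristic $p>0$. We write $\E=\Db(J)$ and $\C=\Dsg(J)$. Our aim is to show that $\rho$ is surjective on homotopy groups for $J$ and for $\E$. We deduce this from the same statement for $\C$.

We first relate $\HH_*(\E)$ to $\HH_*(J)$. As a dg model of $\E$, we take the right bounded complexes of finitely generated projective modules with bounded cohomology. Let $\mathcal K$ be the dg category of complexes of vector spaces with finite dimensional total cohomology, which is a model of $\per\K$. Viewing $J^{op}$ as a category with one object, we have a dg functor
$$\Phi\colon J^{op}\otimes_\K\E\longrightarrow\mathcal K$$
which sends $X$ to its underlying complex. For a right bounded complex $M$ of bimodules which are projective as right modules, define an $\E$-bimodule by
$$K_M(X,Y)=\Hom_J(X\otimes_JM,Y).$$
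For an arbitrary bimodule $M$, we define $K_M$ using a projective resolution. Note that $K_J$ is the diagonal bimodule. Sending $m\otimes g$ to the map $x\mapsto\pm g(x\otimes m)$ defines a morphism of $(J^{op}\otimes_\K\E)$-bimodules $M\otimes_\K K_M(X,Y)\to\Hom_\K(X,Y)$. Together with the shuffle product, it yields a pairing
$$\HH(J^{op},M)\otimes_\K\HH(\E,K_M)\longrightarrow\HH(\mathcal K)\simeq\K,$$
which is natural in $M$. For $M=J$, it is the pairing induced by $\Phi$.

The next lemma is a form of Koszul duality for Hochschild homology, compare \cite{JM}. We prove it because we need both the coefficients and the explicit pairing.

\begin{lem}\label{lem:pairing}
Let $M$ be a bimodule.
\begin{enumerate}[$a)$]
\item $\HH_n(\E,K_M)=0$ for $n>0$.
\item The pairing induces isomorphisms $\HH_{-n}(\E,K_M)\simeq D\HH_n(J^{op},M)$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=U\otimes_\K U'$, with $U$ a left and $U'$ a right module. Then
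$$K_M(X,Y)\simeq\Hom_\K\bigl(X\otimes^{\mathbf L}_JU,\ \mathbf R\Hom_J(U',Y)\bigr)\simeq\E(X,DU)\otimes_\K\E(U',Y).$$
The second isomorphism holds because the cohomology of $X\otimes^{\mathbf L}_JU$ is right bounded and finite dimensional in each degree, while that of $\mathbf R\Hom_J(U',Y)$ is left bounded. By Yoneda's lemma, $\HH(\E,K_M)\simeq\mathbf R\Hom_J(U',DU)$, so $a)$ holds for $M$. Every simple bimodule has this form, and $\HH(\E,K_M)$ is exact in $M$. This proves $a)$.

For $b)$, assume first that $U=U'=J$. Both complexes have homology only in degree zero, where $\HH_0(\E,K_M)=DJ$ and $\HH_0(J^{op},M)=J$. A form $\lambda\in DJ$ is represented by the element of $K_M(J,J)=\Hom_\K(J,J)$ given by $x\mapsto\lambda(x)1$. An element $j\in J$ is represented by $1\otimes j\in M$. Their pairing is the trace of the map $x\mapsto\lambda(x)j$, which is $\lambda(j)$. Thus $b)$ holds for $J^e$, hence for every perfect complex of bimodules.

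For an arbitrary bimodule $M$ and $q\geqslant1$, truncating a projective resolution gives a triangle $F\to M\to(\Omega^qM)[q]\to F[1]$ with $F$ perfect. By $a)$, both sides of $b)$ vanish on $(\Omega^qM)[q]$ for $n<q$. So $b)$ holds for $M$ when $n<q-1$, and $q$ is arbitrary.
\end{proof}

We now lift the fundamental class.

\begin{lem}\label{lem:liftc}
There exists $\widetilde c\in\THH_4(\C)$ such that $\partial\rho(\widetilde c)=c$.
\end{lem}

\begin{proof}
By (T1), the fibre of $\rho\colon\THH(J)\to\HH(J)$ has no homotopy in degrees less than two. The same is then true after taking homotopy orbits, so the map $\pi_2(\THH(J)_{hS^1})\to\HC_2(J)$ is surjective. By Lemma~\ref{lem:exact} and the naturality of the transfer (T3), there exists $c'\in\THH_3(J)$ with $\rho(c')=c$.

Let $\rad$ be the radical of $J$. The inclusion $\per J\to\E$ is the functor $-\otimes_JJ$. It has a finite filtration with subquotients $-\otimes_J\rad^i/\rad^{i+1}$, and each of these factors through $\per(J/\rad)$. Now $J/\rad$ is a product of copies of $\K$, so $\THH_3(J/\rad)=0$ by (T1). By additivity (T2), the map $\THH_3(J)\to\THH_3(\E)$ is zero. By localisation, $c'=\partial\widetilde c$ for some $\widetilde c\in\THH_4(\C)$.
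\end{proof}

The following proposition is the key step.

\begin{prop}\label{prop:sg}
The map $\rho\colon\THH_n(\C)\to\HH_n(\C)$ is surjective for every $n\in\mathbb Z$.
\end{prop}

\begin{proof}
Let $\B$ be the thick subcategory of $\Db(J^e)$ generated by $J$ and $J^e$. An object $M$ of $\B$ is perfect on each side. Hence $-\otimes^{\mathbf L}_JM$ is an endofunctor of $\E$ which preserves $\per J$, and we denote it simply by $M$. If $M\in\per J^e$, the induced endofunctor of $\C$ is zero. Consequently $\THH_*(\C,-)$, $\HH_*(\C,-)$ and $\rho$ are defined on the full subcategory $\B/\per J^e$ of $\Dsg(J^e)$.

By Corollary~\ref{cor:gor} and \ref{ss:gor}, there is a bimodule $L'$ isomorphic to $J[4-n]$ in $\Dsg(J^e)$. It belongs to $\B$, so it has finite projective dimension on each side, and this dimension is at most one. Its first syzygy $L$ is thus a bimodule in $\B$ which is projective on each side, and $L[1]\simeq J[4-n]$ in $\Dsg(J^e)$. It suffices therefore to prove the surjectivity of
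$$\rho\colon\THH_4(\C,L[1])\longrightarrow\HH_4(\C,L[1]).$$

Let $L^*$ be the $J$-dual of $L$ as a left module. Then $Y\otimes_JL\simeq\Hom_J(L^*,Y)$, so that the $\E$-bimodule $\E(X,Y\otimes_JL)$ is isomorphic to $K_{L^*}$. Lemma~\ref{lem:pairing} $a)$ gives $\HH_4(\E,L[1])=\HH_3(\E,K_{L^*})=0$. Hence the connecting map
$$\partial\colon\HH_4(\C,L[1])\longrightarrow\HH_3(J,L[1])$$
is injective.

Let $z\in\HH_4(\C,L[1])$. By Lemma~\ref{lem:cap}, there exists $f\colon J\to L[1]$ with $\partial z=f_*(c)$. Take $\widetilde c$ as in Lemma~\ref{lem:liftc}. By naturality,
$$\partial\rho(f_*\widetilde c)=f_*(\partial\rho\,\widetilde c)=f_*(c)=\partial z.$$
Because $\partial$ is injective, we obtain $z=\rho(f_*\widetilde c)$.
\end{proof}

\begin{cor}\label{cor:onto}
The maps $\rho\colon\THH_n(J)\to\HH_n(J)$ and $\rho\colon\THH_n(\E)\to\HH_n(\E)$ are surjective for every $n$.
\end{cor}

\begin{proof}
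For $J$ and $n\leqslant0$, this follows from (T1). Let $n>0$. Then $\HH_n(\E)=0$ by Lemma~\ref{lem:pairing} $a)$, so there is nothing to prove for $\E$. Moreover $\partial\colon\HH_{n+1}(\C)\to\HH_n(J)$ is surjective, and the statement for $J$ follows from Proposition~\ref{prop:sg}.

Let finally $y\in\HH_n(\E)$, with $n\leqslant0$. Its image in $\HH_n(\C)$ lifts to $\THH_n(\C)$. Because $\THH_{n-1}(J)=0$, this lift comes from some $y'\in\THH_n(\E)$. Then $y-\rho(y')$ comes from $\HH_n(J)$, and so lies in the image of $\rho$, by the statement for $J$.
\end{proof}

\section{Nonvanishing in infinitely many degrees}\label{sec:main}

We can now prove Theorem A.

\begin{thm}\label{thm:main}
Let $\K$ have positive characteristic. If $J$ is not hereditary, then $\HH_n(J)\ne0$ for infinitely many $n$, and $\HH^n(J)\ne0$ for infinitely many $n$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:duality}, it suffices to deal with homology. Hochschild homology commutes with extension of scalars, and $J$ is hereditary exactly when $Q$ is acyclic. We may thus assume that $\K$ is algebraically closed.

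Suppose that $\HH_*(J)\simeq\HH_*(J^{op})$ has finite total dimension $d$. Choose a homogeneous basis $x_1,\dots,x_d$ of $\HH_*(J^{op})$. By Lemma~\ref{lem:pairing} $b)$, there is a dual basis $y_1,\dots,y_d$ of $\HH_*(\E)$ for the pairing induced by $\Phi$. Applying Corollary~\ref{cor:onto} to the Jacobian algebras $J^{op}$ and $J$, we lift these bases to homogeneous elements
$$\widetilde x_i\in\THH_*(J^{op}),\qquad\widetilde y_j\in\THH_*(\E).$$
The matrix $(\langle\widetilde x_i,\widetilde y_j\rangle)$ has entries in $\K[\sigma]$ and reduces to the identity modulo $\sigma$. Its determinant is homogeneous of degree $\sum_i(\deg x_i+\deg y_i)=0$, so it equals $1$.

By (T4), the matrix $(\langle\f\widetilde x_i,\f\widetilde y_j\rangle)$ has determinant $\f(1)=1$. The elements $\f\widetilde x_1,\dots,\f\widetilde x_d$ of $\pi_*\THH(J^{op})^{tC_p}$ are therefore linearly independent over $\K[u^{\pm1}]$. By (T5), this means that
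$$\dim\HP_0(J^{op})+\dim\HP_1(J^{op})\geqslant d.$$
By Lemma~\ref{lem:count}, Connes' operator vanishes for $J^{op}$. Then the fundamental class of $J^{op}$ is zero by Lemma~\ref{lem:exact}, and $J^{op}$ is hereditary by Corollary~\ref{cor:c}. So $J$ is hereditary.
\end{proof}

Parts $a)$ and $b)$ of Theorem B are Proposition~\ref{prop:duality} and Corollary~\ref{cor:c}. For the graded case of part $c)$, we combine two known ideas. Let $A=\bigoplus_{i\geqslant0}A_i$ be a finite dimensional graded algebra with $A_0$ a product of copies of $\K$. Let $C_A(x)$ be its graded Cartan matrix, with entries $\sum_l\dim(e_iA_le_j)\,x^l$. Bergh and Madsen \cite{BM} proved that, if $\K$ has characteristic zero and $\det C_A(x)\ne1$, then $\HH_n(A)\ne0$ for infinitely many $n$. We check their hypothesis by means of the silting object of \cite{LZ,KMY}.

\begin{lem}\label{lem:cartan}
If $A$ is Gorenstein of dimension at most one and not hereditary, then $\det C_A(x)\ne1$.
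\end{lem}

\begin{proof}
Let $\mathcal G$ be the singularity category of graded $A$-modules. It is nonzero, and equivalent to the stable category of graded Cohen--Macaulay modules, so it is Krull--Schmidt. Its Grothendieck group is the cokernel of $C_A(x)$ over $\mathbb Z[x^{\pm1}]$. By \cite[Theorem 2.27]{AI}, this group is nonzero if $\mathcal G$ has a silting object, that is, an object $T$ which generates $\mathcal G$ as a thick subcategory and satisfies $\Hom_{\mathcal G}(T,T[j])=0$ for $j>0$.

Let $A(i)$ be the free module generated in degree $-i$, and $T=\bigoplus_{i\geqslant0}A(i)/A(i)_{>0}$. Only finitely many of these summands are nonzero in $\mathcal G$. For $j\geqslant1$, the minimal syzygy $\Omega^jT$ is Cohen--Macaulay and lies in positive degrees, while $T$ lies in degrees at most zero. Thus $\Hom_{\mathcal G}(T,T[j])$, which is a quotient of the space of graded maps $\Omega^jT\to T$, is zero.

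The module $A(i)/A(i)_{>0}$ has its top in degree $-i$ and its other composition factors in degrees $-i+1,\dots,0$. By induction on $i$, the thick subcategory generated by $T$ contains the simple modules of degree $-i$, for all $i\geqslant0$. A graded injective module is zero in $\mathcal G$. If its socle lies in degree $i$, its other composition factors lie in smaller degrees. By a second induction, the subcategory also contains the simple modules of positive degree. So $T$ is silting.
\end{proof}

\begin{thm}\label{thm:zero}
Let $\K$ be any field. Assume that $J$ is symmetric, or that $W$ is homogeneous for some choice of positive degrees of the arrows. If $J$ is not hereditary, then $\HH_n(J)\ne0$ for infinitely many $n$, and $\HH^n(J)\ne0$ for infinitely many $n$.
\end{thm}

\begin{proof}
If $J$ is symmetric, then $D\HH_n(J)\simeq\HH^n(J)$. Proposition~\ref{prop:duality} then gives $\HH^{n+4}(J)\simeq\HH^n(J)$ for $n\geqslant1$, and $\HH^7(J)\ne0$ by Corollary~\ref{cor:c}.

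In the second case, $J$ is graded with $J_0=S$. By Theorem~\ref{thm:main}, we may assume that $\K$ has characteristic zero. The statement for homology follows from Corollary~\ref{cor:gor}, Lemma~\ref{lem:cartan} and the theorem of Bergh and Madsen. The one for cohomology follows by Proposition~\ref{prop:duality}.
\end{proof}

\begin{cor}
Let $\K$ be algebraically closed and $C$ be a triangular algebra of global dimension at most two. Assume that the tensor algebra $B$ of the bimodule $\Ext^2_C(DC,C)$ is finite dimensional. If $C$ is not hereditary, then $B$ has nonzero Hochschild cohomology and homology in infinitely many degrees. This applies to every cluster-tilted algebra which is not hereditary.
\end{cor}

\begin{proof}
By \cite{Ke}, $B$ is the Jacobian algebra of the potential $W=\sum_r\gamma_rr$, where $r$ runs over a minimal system of relations of $C$ and $\gamma_r$ is a new arrow antiparallel to $r$. Its quiver has an oriented cycle. Number the vertices $1,\dots,l$ so that the arrows of $C$ increase the numbering. Give an arrow $i\to j$ the degree $j-i$ if it is an arrow of $C$, and the degree $l+j-i$ if it is new. These degrees are positive and $W$ is homogeneous of degree $l$, so Theorem~\ref{thm:zero} applies. The last statement follows from \cite{ABS}.
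\end{proof}

Reduction modulo $p$ does not yield the remaining case, because the dimensions of the Hochschild groups may increase under specialisation.

\begin{quest}
Does Theorem A hold for every finite dimensional Jacobian algebra in characteristic zero?
\end{quest}

\section{An example}\label{sec:example}

Let $\K$ be algebraically closed of characteristic different from $2$. Consider the octahedron as a triangulation of the sphere. Its quiver $Q$ has one vertex for each of the $12$ edges, and one arrow for each of the $24$ angles. The arrows form eight oriented triangles, one in each face, and six oriented squares, one around each corner. Every arrow lies on exactly one triangle and one square. Let $W$ be the sum of the triangles minus the sum of the squares.

By \cite{La2}, the Jacobian algebra $J$ is finite dimensional and symmetric. It has a basis consisting of the $e_i$, the paths of length $1$, $2$ and $3$ along the squares, and one cycle at each vertex of $Q$. Its Cartan matrix is $NN^t$, where $N$ is the incidence matrix between the edges and the corners, and so has rank at most $6$.

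We claim that $\HH^1(J)=0$. Two distinct edges have at most one corner in common, so $e_{s(a)}Je_{t(a)}=\K a$ for each arrow $a$. A derivation vanishing on $S$ is thus given by $a\mapsto\lambda_aa$, for some scalars $\lambda_a$. The relation $\partial_aW$ identifies the rest of the triangle through $a$ with the rest of the square through $a$, and these paths are nonzero in $J$. Hence $\lambda$ has the same sum on this triangle as on this square. By connectedness, it has the same sum $w$ on all triangles and squares.

Adding up the $\lambda_a$ in two ways gives $8w=6w$, so that $w=0$. Therefore $\lambda$ is a $1$-cocycle on the sphere, for the cell decomposition whose faces are the triangles and the squares. It is then a coboundary, and the derivation is inner. This proves the claim. The same count shows that $W$ is not homogeneous for any choice of positive degrees.

By Lemma~\ref{lem:P}, the group $\HH^2(J)$ embeds in $\HH_1(J)\simeq D\HH^1(J)$, so it also vanishes. On the other hand, $\HH^3(J)\simeq D\HH_3(J)\ne0$ by Corollary~\ref{cor:c}, and $\dim\HH^4(J)\geqslant12-6$ by Proposition~\ref{prop:duality}. Using the periodicity found in the proof of Theorem~\ref{thm:zero}, we conclude that
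$$\HH^n(J)\ne0\quad\text{if and only if}\quad n\equiv0\text{ or }3\pmod4.$$

Thus $\HH^n(J)=0$ for $n=1,2,5,6$. For the cluster-tilted algebra $B$ given by an oriented triangle, one has $\HH^n(B)=0$ for $n=2,3,4,5$, see \cite{La}. So $7$ is the least $n\geqslant1$ such that the vanishing of $\HH^n$ forces a Jacobian algebra to be hereditary.

\end{document}
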